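# A short proof of Lott's theorem on quadratic curvature decay and fast volume growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott proved that a complete manifold which is noncollapsed at infinity, with pinched Euclidean volume growth and small quadratic curvature decay, has finite topological type, with ends that are cones over spherical space forms. We give a short proof of the full statement, based on the semiconcavity of the squared distance function. Together with one integration by parts, semiconcavity shows that a rescaled limit is a cone. Restricted to radial lines, it then gives the product structure of the ends.

## 1. Introduction

Let $(M,\star)$ be a complete connected pointed Riemannian $n$-manifold. Write $r=d(\star,\cdot)$, let $B(x,s)$ be the open metric ball, and let $|K|(x)$ be the largest absolute value of a sectional curvature at $x$.

A *spherical space form* is a closed connected Riemannian manifold locally isometric to the unit sphere $S^{n-1}$. For $n=2$ this means a circle of any length, and for $n=1$ a point. If $Y$ is a finite disjoint union of spherical space forms, its cone, without the vertex, is
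$$C(Y)=\big((0,\infty)\times Y,\ dt^2+t^2g_Y\big).$$
Given $c,c'>0$, let $\mathcal Y=\mathcal Y(n,c,c')$ be the class of such $Y$ with
$$\operatorname{vol}Y=nc',\qquad \operatorname{vol}B\big((t,y),t/2\big)\ge c\,t^n\quad\text{for all }(t,y)\in C(Y).$$

**Theorem** (Lott [L, Theorem 1]). *Given $n\ge1$ and $c,c'>0$, there is $\epsilon>0$ with the following property. Suppose that*
$$\liminf_{x\to\infty}\ r(x)^{-n}\operatorname{vol}B\big(x,r(x)/2\big)\ge c,\tag{1}$$
$$\limsup_{t\to\infty}\ \big|t^{-n}\operatorname{vol}B(\star,t)-c'\big|\le\epsilon,\tag{2}$$
$$\limsup_{x\to\infty}\ r(x)^2\,|K|(x)\le\epsilon.\tag{3}$$
*Then $M$ has finite topological type, and there is $Y\in\mathcal Y$ such that $M\setminus\overline{B(\star,R)}$ is homeomorphic to $(0,\infty)\times Y$ for all large $R$. The class $\mathcal Y$ contains only finitely many topological types.*

Lott states (1) and (3) on the sets $\partial\overline{B(\star,t)}$. This is equivalent, by continuity, because the union of these sets is dense.

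### Previous work

The only proof of the full theorem that I know is Lott's. He rescales a sequence of counterexamples and takes an ultralimit, which is flat away from the basepoint by Cheeger–Gromov compactness. The work then has three parts.

1. Annuli in the ultralimit are shown to be compact and to have the expected volume, using the Vitali covering theorem.
2. The limit is shown to be a cone. This uses the Eschenburg–Schroeder classification of flat ends [ES], followed by a tube formula with measurable principal curvatures and an analyticity argument. Dimension two needs a separate case of the classification.
3. The product structure is transferred back to the manifolds, using convergence of distance functions in the Lipschitz topology and Greene–Shiohama transversality.

Related results have different hypotheses. Sha and Shen [SS] obtain finite topological type from a lower quadratic curvature bound, nonnegative Ricci curvature and Euclidean volume growth. Yeganefar [Y] obtains it from a lower quadratic curvature bound when all asymptotic cones have a pole. Tian and Viaclovsky [TV1, TV2] treat curvature $o(r^{-2})$ under additional assumptions. They identify their flat limits through the developing map and [ES].

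### What is new

The proof is new; the statement is Lott's. We keep his argument by contradiction and rescaling, and replace all three parts above.

1. Ultralimits and the covering argument are unnecessary. A packing bound gives an ordinary Gromov–Hausdorff limit, whose annuli are automatically compact.
2. The classification of flat ends and the tube formula are replaced by the one-line computation (5). This is the main simplification, and it works in every dimension.
3. The product structure follows from the monotonicity of a function of one variable, and the homeomorphism is explicit.

The principle that equality in the Laplacian comparison forces a cone is classical, and underlies the work of Cheeger and Colding [CC]. We use none of their results. Here the principle reduces to the fact that a convex harmonic function is affine.

Apart from textbook comparison geometry, the only input is Cheeger–Gromov compactness, which Lott also uses (see [P]). We need it in the following form. The appendix derives this form from the standard injectivity radius estimate, without elliptic theory.

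**Compactness.** *Let $(M_i,g_i,\star_i)$ be complete connected noncompact $n$-manifolds, and put $r_i=d(\star_i,\cdot)$. Suppose that for all $0<a<b$ the annuli $A_i=\{a\le r_i\le b\}$ satisfy*
$$\sup_{A_i}|K|\to0,\qquad \limsup_i\operatorname{vol}A_i<\infty,\qquad \liminf_i\inf_{x\in A_i}\operatorname{vol}B\big(x,r_i(x)/2\big)>0.$$
*Then a subsequence has a pointed Gromov–Hausdorff limit $(\bar X,\star)$, which is a proper geodesic space, and $X=\bar X\setminus\{\star\}$ is locally isometric to $\mathbb R^n$. Let $g$ be its flat metric and $r=d(\star,\cdot)$. There are smooth embeddings $\Phi_i$ of open subsets of $X$ into $M_i$, defined on any given compact set for large $i$, such that:*

* (a) *$\Phi_i^*g_i\to g$ in $C^1_{\rm loc}$;*
* (b) *$r_i\circ\Phi_i\to r$ and $d(\Phi_ix,\Phi_iy)\to d(x,y)$ locally uniformly;*
* (c) *if $0<a'<a<b<b'$, then $\{a\le r_i\le b\}\subset\Phi_i(\{a'\le r\le b'\})$ for large $i$.*

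## 2. Recognizing a flat cone

A *Euclidean chart* in a flat manifold is a relatively compact open set identified isometrically with a ball in $\mathbb R^n$.

**Lemma.** *Let $(X,g)$ be a flat $n$-manifold, not necessarily complete or connected. Let $r:X\to(0,\infty)$ be proper and locally Lipschitz, with $|\nabla r|=1$ almost everywhere. Suppose that $r^2-|x|^2$ is concave in every Euclidean chart, and that for some $V>0$,*
$$\int_X\varphi(r)\,d\mathrm{vol}=V\int_0^\infty\varphi(t)\,t^{n-1}dt\qquad\text{for all }\varphi\in C_c^\infty(0,\infty).\tag{4}$$
*Then $Y=r^{-1}(1)$ is a finite union of spherical space forms, of total volume $V$, and $X$ is isometric to $C(Y)$, with $r=t$.*

*Proof.* Put $u=r^2/2$. In a Euclidean chart, $w=|x|^2/2-u$ is convex, and $\Delta w=n-\Delta u$. Hence the distribution $\mu=n-\Delta u$ is a nonnegative measure on $X$.

Since $r$ is proper, $\varphi(r)$ is a compactly supported Lipschitz function. By mollification it may be used as a test function, and (4) gives
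$$\int_X\varphi(r)\,d\mu=\int_X\big(n\varphi(r)+r\varphi'(r)\big)\,d\mathrm{vol}=V\int_0^\infty\big(t^n\varphi(t)\big)'\,dt=0.\tag{5}$$
Thus $\mu=0$. The mollifications of $w$ then have nonnegative Hessians of trace zero, so $w$ is affine. Therefore $u=|x-p|^2/2+\text{const}$ for some $p\in\mathbb R^n$. The constant vanishes because $|\nabla u|^2=2u$. So in each chart
$$r(x)=|x-p|.$$

In particular $r$ is smooth, and the compact hypersurface $Y$ is locally isometric to the unit sphere. The flow $F_\tau$ of $\nabla u$ is locally the dilation $x\mapsto p+e^\tau(x-p)$. It multiplies $r$ by $e^\tau$ and $g$ by $e^{2\tau}$, and it exists for all time because $r$ is proper. Hence $(t,y)\mapsto F_{\log t}(y)$ is a diffeomorphism $(0,\infty)\times Y\to X$. It pulls $r$ back to $t$ and $g$ back to $dt^2+t^2g_Y$. Finally, (4) gives $\operatorname{vol}Y=V$. ∎

## 3. Proof of the theorem

We take $\epsilon<c'$, so that $M$ is noncompact. Call a radius $R$ *good* if, for some $Y\in\mathcal Y$, there is a homeomorphism
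$$\{R\le r\le2R\}\to[R,2R]\times Y$$
whose first component is $r$.

**Claim.** *If $\epsilon=\epsilon(n,c,c')$ is small enough, then (1)–(3) imply that all sufficiently large radii are good.*

Steps 1–3 prove the claim, and Step 4 deduces the theorem.

### Step 1. Rescaling

Suppose that the claim is false. Then for each large $i$ there is a manifold $M_i$ that satisfies (1)–(3) with $\epsilon=1/i$ and has arbitrarily large radii that are not good. Rescale $M_i$ so that a sufficiently large such radius becomes $1$. Then $1$ is not good for $M_i$, and whenever $t=r_i(x)\ge1/i$,
$$\operatorname{vol}B(x,t/2)\ge\Big(c-\frac1i\Big)t^n,\qquad \big|t^{-n}\operatorname{vol}B(\star_i,t)-c'\big|\le\frac2i,\qquad |K|(x)\le\frac2{i\,t^2}.\tag{6}$$

Compactness gives $X$, $g$, $r$ and $\Phi_i$. We use $\Phi_i$ to regard $g_i$ and $r_i$ as defined on compact subsets of $X$. Since $\bar X$ is proper and geodesic, $r:X\to(0,\infty)$ is proper and $|\nabla r|=1$ almost everywhere.

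For $\varphi\in C_c^\infty(0,\infty)$, properties (a)–(c) and (6) give
$$\int_X\varphi(r)=\lim_i\int_{M_i}\varphi(r_i)=-\lim_i\int_0^\infty\varphi'(t)\operatorname{vol}B(\star_i,t)\,dt=nc'\int_0^\infty\varphi(t)\,t^{n-1}dt.$$
This is (4) with $V=nc'$.

Let $x\in X$ and $r(x)/2<s<r(x)$. By (b) and (c), for large $i$ the set $\Phi_i(B(x,s))$ contains the ball in $M_i$ of radius $r_i(x)/2$ about $\Phi_i(x)$. So $\operatorname{vol}B(x,s)\ge c\,r(x)^n$ by (a) and (6). Distance spheres have measure zero, so letting $s\downarrow r(x)/2$ gives
$$\operatorname{vol}B\big(x,r(x)/2\big)\ge c\,r(x)^n.\tag{7}$$
This ball is also the Riemannian ball in $(X,g)$, because paths from $x$ of length less than $r(x)$ miss $\star$.

### Step 2. Semiconcavity

Put $u_i=r_i^2/2$. We show that for each Euclidean chart $D\subset X$ and each $\delta>0$,
$$u_i-(1+\delta)\frac{|x|^2}{2}\quad\text{is concave on }D\text{ for all large }i.\tag{8}$$

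Let $x\in D$. For large $i$, the number $t=r_i(x)$ lies in a fixed compact subinterval of $(0,\infty)$. Put $s=i^{-1/4}$ and $k=2s$. On a minimizing geodesic in $M_i$ from $\star_i$ to $x$, let $q$ be the point with $r_i(q)=s$. The function
$$h=s+d(q,\cdot)$$
satisfies $h\ge r_i$, with equality at $x$. It is smooth near $x$, because the segment from $x$ to $q$ continues to minimize beyond $q$.

Along that segment $r_i\ge s$, so (6) gives $K\ge-2/(is^2)\ge-k^2$. By Hessian comparison, at $x$,
$$\operatorname{Hess}_{g_i}\frac{h^2}{2}=dh\otimes dh+t\operatorname{Hess}_{g_i}h\ \le\ dh\otimes dh+\lambda\,(g_i-dh\otimes dh)\ \le\ \lambda g_i,$$
where $\lambda=tk\coth\big(k(t-s)\big)\ge1$. As $i\to\infty$, we have $\lambda\to1$ uniformly in $x\in D$.

By (a), the Christoffel symbols of $g_i$ tend to zero uniformly on $D$. Also $|d(h^2/2)|_{g_i}=t$ is bounded. So for large $i$, independently of $x$, the Euclidean Hessian of $h^2/2$ at $x$ is less than $(1+\delta)g$.

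The function in (8) is therefore touched from above, at every point, by a smooth function with negative definite Hessian. Such a function is concave. Otherwise, after subtracting an affine function, it would have an interior minimum along some segment, and the touching function would have a local minimum there too. This proves (8).

Letting $i\to\infty$ and then $\delta\to0$ shows that $r^2-|x|^2$ is concave in every Euclidean chart. By the Lemma and (7),
$$X=C(Y),\qquad r=t,\qquad Y\in\mathcal Y.$$

### Step 3. The radius 1 is good after all

Cover $[\frac12,4]\times Y$ by finitely many Euclidean charts and apply (8) with $\delta=1$. Radial lines are unit-speed straight lines in these charts. Hence, for large $i$ and every $y\in Y$, the function $f(t)=u_i(t,y)$ on $[\frac12,4]$ satisfies
$$f(t)-t^2\ \text{ is concave},\qquad \big|f(t)-t^2/2\big|\le\tfrac1{32}.$$
The right derivative of a concave function is at least any forward difference quotient. So for $\frac12\le t\le3$,
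$$f'_+(t)\ \ge\ 2\big(f(t+\tfrac12)-f(t)\big)-\tfrac12\ \ge\ t-\tfrac38\ >\ 0.$$

Thus, as $t$ runs through $[\frac12,3]$, the function $r_i(t,y)$ increases strictly from a value below $1$ to a value above $2$. By (c), the whole annulus $\{1\le r_i\le2\}$ of $M_i$ lies in $[\frac12,3]\times Y$ for large $i$. Therefore
$$\{1\le r_i\le2\}\longrightarrow[1,2]\times Y,\qquad(t,y)\longmapsto\big(r_i(t,y),\,y\big),$$
is a continuous bijection of compact Hausdorff spaces, and hence a homeomorphism. So $1$ is good for $M_i$. This contradiction proves the claim.

### Step 4. Conclusion

Choose $R_0$ so that all the radii $2^jR_0$, $j\ge0$, are good, with cross-sections $Y_j$. Consecutive annuli share a level set of $r$, which gives a homeomorphism $Y_{j+1}\cong Y_j$. After composing with these identifications, the product structures agree on the shared levels. They combine to a homeomorphism
$$\{r\ge R_0\}\cong[R_0,\infty)\times Y_0$$
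with first component $r$.

Hence $M\setminus\overline{B(\star,R)}=\{r>R\}\cong(0,\infty)\times Y_0$ for every $R\ge R_0$. Moreover, $\{r\le2R_0\}$ is a compact topological manifold with boundary, and its interior is homeomorphic to $M$. So $M$ has finite topological type.

Finally, let $N$ be a component of some $Y\in\mathcal Y$. For $y\in N$, the ball $B((1,y),\frac12)$ lies in $(0,2)\times N$, so $\operatorname{vol}N\ge2^{-n}nc$. Thus $Y$ has at most $2^nc'/c$ components. For $n\le2$ these are points or circles. For $n\ge3$, each is $S^{n-1}/\Gamma$ with $\Gamma\subset O(n)$ of order at most $2^n\operatorname{vol}(S^{n-1})/(nc)$. There are finitely many groups of bounded order, and each has finitely many $n$-dimensional orthogonal representations up to equivalence. So $\mathcal Y$ contains finitely many topological types. ∎

## Appendix. The compactness statement

This material is standard, and is included so that the exact form used above can be checked. We use the Cheeger–Gromov–Taylor estimate [CGT, §4]:

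> For each $n$ and $v>0$ there is $\iota>0$ such that, in a complete $n$-manifold, if $|K|\le s^{-2}$ on $B(x,s)$ and $\operatorname{vol}B(x,s)\ge vs^n$, then $\operatorname{inj}(x)\ge\iota s$.

With $s=r_i(x)/2$, this bounds the injectivity radius from below on each fixed annulus, uniformly for large $i$.

**The limit.** Fix $0<s<b$. By Bishop–Gromov, the balls of radius $s/2$ centered in $\{s\le r_i\le b\}$ have volumes bounded below. They lie in $\{s/2\le r_i\le2b\}$, whose volume is bounded above. So a maximal $s$-separated subset of $\{s\le r_i\le b\}$ has bounded cardinality. Together with $\star_i$, it is $s$-dense in $\{r_i\le b\}$.

By Gromov's precompactness criterion [BBI, §8.1], a subsequence converges to a proper geodesic space $(\bar X,\star)$. We realize the convergence inside a common metric space.

**Charts.** We use almost linear coordinates, in the manner of Jost and Karcher [JK]. Let $x_i\to x\in X$. Choose $0<\rho<r(x)/20$ so that $\operatorname{inj}>10\rho$ on $B(x_i,10\rho)$ for large $i$. For $d(p,x_i)\le\rho$, the function $h_p=d(p,\cdot)^2/2$ is smooth on $B(x_i,9\rho)$. There, two-sided Hessian comparison gives $|\operatorname{Hess}h_p-g_i|\to0$ uniformly.

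Take an orthonormal basis $e_1,\dots,e_n$ at $x_i$, put $p_k=\exp_{x_i}(\rho e_k)$, and define
$$\xi_i^k=\frac{h_{x_i}-h_{p_k}}{\rho}+\frac\rho2,\qquad k=1,\dots,n.$$
Then $\xi_i(x_i)=0$, the differential $d\xi_i$ is an isometry at $x_i$, and $|\operatorname{Hess}\xi_i|\to0$ uniformly. Integrating along geodesics shows that $d\xi_i$ is an isometry up to $o(1)$ throughout $B(x_i,9\rho)$, and then that
$$|\xi_i(y)-\xi_i(z)|=(1+o(1))\,d(y,z)\qquad\text{for }y,z\in B(x_i,4\rho).$$

So $\xi_i$ is a chart on $B(x_i,4\rho)$, and its image contains the Euclidean ball of radius $4\rho-o(1)$ about $0$. By Arzelà–Ascoli, a subsequence converges to an isometry $\xi$ from $B(x,4\rho)$ onto the Euclidean ball of radius $4\rho$. Thus $X$ is locally isometric to $\mathbb R^n$.

The embeddings $f_i=\xi^{-1}\circ\xi_i:B(x_i,3\rho)\to X$ move points by $o(1)$ in the common metric space. Their inverses $\psi_i$ are defined on $B(x,2\rho)$ for large $i$. In the coordinates $\xi_i$, the Christoffel symbols are the components of $-\operatorname{Hess}\xi_i^k$. Hence $\psi_i^*g_i\to g$ in $C^1$.

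Cover $X$ by countably many such balls $B(x^\alpha,\rho_\alpha)$ and pass to a diagonal subsequence. On overlaps, the maps $f_i^\beta\circ\psi_i^\alpha$ tend to the identity locally uniformly. Their Euclidean second derivatives tend to zero, by the Hessian bounds. So they tend to the identity in $C^2_{\rm loc}$.

**Gluing.** Fix $Q=\{a\le r\le b\}$. Choose finitely many smooth functions $\chi^\alpha$, compactly supported in $B(x^\alpha,\rho_\alpha)$, whose sum is $1$ near $Q$. Embed $X$ smoothly in some $\mathbb R^m$, with a smooth retraction $\pi$ from a neighborhood onto $X$. Put
$$G_i=\pi\Big(\sum_\alpha(\chi^\alpha\circ f_i^\alpha)\,f_i^\alpha\Big),$$
where each summand is extended by zero. Then $G_i\circ\psi_i^\alpha\to\mathrm{id}$ in $C^2_{\rm loc}$ near $Q$.

Consequently, for large $i$, the map $G_i$ is defined on a neighborhood of fixed width of $\{a\le r_i\le b\}$. There it moves points by $o(1)$, and it is an embedding on each ball of a fixed small radius. Two points with the same image are $o(1)$ apart, so $G_i$ is an embedding. Its image contains $Q$, since a map that is $C^1$-close to the identity on a ball covers the concentric ball of half the radius.

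Set $\Phi_i=G_i^{-1}$. Locally $\Phi_i=\psi_i^\alpha\circ(G_i\circ\psi_i^\alpha)^{-1}$, which gives (a) on $Q$. Properties (b) and (c), for subsets of $Q$, hold because $G_i$ moves points by $o(1)$. Letting $a\to0$ and $b\to\infty$ sufficiently slowly with $i$ completes the proof. ∎
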